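\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Small doubling in torsion-free groups]{Small doubling in torsion-free groups:\\ the generated subgroup and the threshold $7k/2-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the torsion-free groups generated by a large set $S$ with
$|S^2|<\frac72|S|-4$. All of them are metabelian, and the bound is exact.
For large sets, this removes the order from the $3k-2$ theorem of Freiman,
Herzog, Longobardi, Maj, Plagne and Stanchescu and extends it to the optimal
range. We also prove Freiman's $3k-4$ conjecture for sets of every size in
left-orderable groups.
\end{abstract}

\maketitle

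\section{Introduction}

For finite non-empty subsets $A,B$ of a group, write
$AB=\{ab\mid a\in A,\ b\in B\}$ and $A^2=AA$. Kemperman \cite{Ke} proved that
\begin{equation}\label{kemp}
|AB|\ge |A|+|B|-1
\end{equation}
in every torsion-free group. We study the following inverse problem: if $S$
has $k$ elements and $S^2$ is small, what can the group $\gen S$ be?

Precise answers are known in \emph{orderable} groups, that is, groups with a
total order invariant under multiplication on both sides. There $\gen S$ is
abelian when $|S^2|\le 3k-3$ \cite{FHLM}. The main theorem of Freiman, Herzog,
Longobardi, Maj, Plagne and Stanchescu \cite[Theorem 5]{Main} treats
$|S^2|=3k-2$ with $k\ge4$: the group $\gen S$ is abelian or belongs to one of
four families of metabelian groups, which they call \emph{young}. They also
show that $\gen S$ is metabelian if $|S^2|=3k-2+s$ and $k\ge 2^{s+2}$
\cite[Theorem 6]{Main}. The sets with $|S^2|=3k-2$ are described in \cite{Str}.

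These proofs rely on the order throughout, and much less is known without it.
Freiman conjectured that in a torsion-free group a set with $|S^2|\le3k-4$
lies in a short progression; see B\"or\"oczky, P\'alfy and Serra \cite{BPS}.
For \emph{left-orderable} (equivalently, right-orderable) groups, where the
order is invariant on one side only, the cases $|S^2|\le 3k-4$ and
$|S^2|=3k-3$ were recently studied in \cite{MNS} and \cite{MN}, under
additional assumptions on $S$ or on the group.

Here we classify $\gen S$ in all torsion-free groups, for large $k$, up to the
exact value of $|S^2|$ at which non-soluble groups appear.

\section{New results and the plan of this paper}

We write $a^b=b^{-1}ab$ and $BS(1,n)=\gen{c,y\mid c^y=c^n}$. Thus
$BS(1,1)=\Z^2$, and $BS(1,-1)$ is the Klein bottle group. Call a group $G$
\emph{short} if it has a series
$$1=N_0<\dots<N_h=G,\qquad 1\le h\le3,$$
whose terms are normal in $G$ and whose factors are infinite cyclic. Short
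groups are metabelian: if $h=3$, then $G'$ lies in $C_{N_2}(N_1)$, which is
central-by-cyclic and so abelian. The principal result is the following.

\begin{Thm}\label{main}
There is an absolute constant $k_0$ with the following property. Let $S$ be a
subset of a torsion-free group with $|S|=k\ge k_0$ and
$$|S^2|<\tfrac72k-4 .$$
Then $\gen S$ is short or is isomorphic to $BS(1,2)$ or $BS(1,-2)$.
In particular, $\gen S$ is metabelian.
\end{Thm}

So $|S^2|=3k-2+s$ forces a metabelian group as soon as $k\ge\max(k_0,2s+5)$,
with no order assumed. At $3k-2$ only finitely many groups remain.

\begin{Thm}[Torsion-free $3k-2$ Theorem]\label{3k-2}
Let $S$ be a subset of a torsion-free group with $|S|=k$ and $|S^2|\le3k-2$.
If $k$ exceeds an absolute constant, then $\gen S$ is one of the following:
\begin{itemize}
\item[(i)] $\Z$, or $BS(1,n)$ with $n\in\{\pm1,\pm2\}$,
\item[(ii)] $\Z^2\rtimes_M\Z$, where
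$M=\left(\begin{smallmatrix}\varepsilon&n\\0&\varepsilon'\end{smallmatrix}\right)$,
$\varepsilon,\varepsilon'\in\{\pm1\}$ and $n\in\{0,1\}$,
\item[(iii)] a semidirect product $BS(1,-1)\rtimes\Z$.
\end{itemize}
\end{Thm}

There are at most four groups in (iii), since the outer automorphism group of
$BS(1,-1)$ has order $4$. In an orderable group no element $c\ne1$ is conjugate
to a negative power of $c$. This leaves $\Z$, $\Z^2$, $\Z^3$, the Heisenberg
group and $BS(1,2)$, and we recover \cite[Theorem 5]{Main} for large $k$.

For left-orderable groups we also have a result valid for all cardinalities. Put
$$H(A,B)=\gen{A^{-1}A\cup BB^{-1}},\qquad H(A)=H(A,A).$$
The next theorem extends the planar case of an inequality of Ruzsa \cite{Ru1}.

\begin{Thm}\label{left}
Let $A,B$ be finite non-empty subsets of a left-orderable group. If $H(A,B)$
is not cyclic, then
$$|AB|\ge|A|+|B|+\min(|A|,|B|)-3 .$$
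\end{Thm}

\begin{cor}[Left-orderable $3k-4$ Theorem]\label{3k-4}
If a finite non-empty subset $S$ of a left-orderable group satisfies
$|S^2|\le3|S|-4$, then $S\subseteq\{y,yc,\dots,yc^{\ell}\}$, where
$\ell=|S^2|-|S|$ and $c^y=c^{\pm1}$.
\end{cor}

Finally, neither the bound nor the list in Theorem \ref{main} can be improved,
and its assumption on $k$ cannot be dropped.

\begin{Thm}\label{examples}
\begin{itemize}
\item[(i)] For every $k\ge3$, some non-soluble torsion-free group is generated
by a set $S$ with $|S|=k$ and $|S^2|=\lceil 7k/2\rceil-4$.
\item[(ii)] Every group $G$ listed in Theorem \ref{main} is generated, for all
large $k$, by a set $S$ with $|S|=k$ and $|S^2|\le3k+O_G(1)$.
\item[(iii)] The list in Theorem \ref{main} is incomplete for $k=45$. For $k=5$
there is a non-soluble torsion-free example with $|S^2|\le13<\frac72k-4$.
\end{itemize}
\end{Thm}

Our proof uses the theorem of Breuillard, Green and Tao \cite{BGT} and gives
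no explicit value of $k_0$. We do not know whether the word ``metabelian'' in
Theorem \ref{main} is correct for all $k\ge6$.

Section \ref{s3} concerns subsets of a coset of a cyclic group. Theorem
\ref{left} is proved in Section \ref{s4}, which is not needed afterwards.
Sections \ref{s5} and \ref{s6} estimate product sets through a quotient group,
which may have torsion. In Section \ref{s7} we find the normal subgroup to
which these estimates apply. Section \ref{s8} completes the proofs.

We use freely two standard facts: a torsion-free virtually cyclic group is
cyclic, and a torsion-free virtually $\Z^2$ group is $BS(1,\pm1)$. Arguments
``by symmetry'' between left and right refer to $(A,B)\mapsto(B^{-1},A^{-1})$.

\section{Subsets of a cyclic coset: two lemmas}\label{s3}

In this section the ambient group is torsion-free. If $B$ lies in one right
coset of a subgroup $L$ and $A$ meets $q$ left cosets $aL$, then \eqref{kemp},
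applied to each part of $A$, gives
\begin{equation}\label{coset}
|AB|\ge|A|+q(|B|-1)\ge q|B| .
\end{equation}
We also need the theorem of Lev and Smeliansky \cite{LS}: if
$P,P'\subseteq\{0,\dots,\ell\}$, $0,\ell\in P$, $0\in P'$ and $\gcd P=1$, then
\begin{equation}\label{ls}
|P+P'|\ge\min(\ell+|P'|,\ |P|+2|P'|-3).
\end{equation}

Suppose that $|T|=p\ge2$ and $\gen{T^{-1}T}=\gen c$. Then we can write
\begin{equation}\label{form}
T=\{yc^a\mid a\in P\},\qquad \{0,\ell\}\subseteq P\subseteq\{0,\dots,\ell\},
\qquad\gcd P=1 .
\end{equation}
The first lemma uses the link with sums of dilates from \cite{Dil}, where the
bound $\frac72k-4$ already occurs for subsets of a submonoid of $BS(1,2)$.

\begin{Lemma}\label{cyc}
For $T$ as in \eqref{form}, one of the following holds:
\begin{itemize}
\item[(i)] $c^y=c^{\pm1}$ and $|T^2|\ge\min(p+\ell,3p-3)$,
\item[(ii)] $\gen T\cong BS(1,\pm2)$ and $|T^2|\ge3p-2$,
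\item[(iii)] $|T^2|\ge4p-6$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $d=c^y$, so that $T^2=y^2\{d^ac^b\mid a,b\in P\}$. If
$\gen c\cap\gen d=1$, then $|T^2|=p^2$ and (iii) holds. Otherwise let
$d^m=c^n$ generate this intersection, with $m\ge1$. The element $d^ac^b$
determines $a$ modulo $m$ and $b$ modulo $n$. If $m,|n|\ge2$, split the first
copy of $P$ into two non-empty parts having no common residue modulo $m$, and
the second copy likewise modulo $n$. The four products are disjoint, so
$|T^2|\ge4p-4$ by \eqref{kemp}.

In the remaining cases $|T^2|=|P+\lambda P|$, where
$\lambda P=\{\lambda a\mid a\in P\}$ and $|\lambda|=\max(m,|n|)$.
If $|\lambda|=1$, then \eqref{ls} gives (i). Otherwise $P$ meets $q\ge2$
classes modulo $\lambda$, and $|T^2|\ge p+q(p-1)$. If $|\lambda|=2$, then
$\gen T$ is a quotient of $BS(1,\pm2)=\Z[\frac12]\rtimes\Z$. Every non-trivial
normal subgroup of this group contains a non-trivial power of $c$, so (ii) holds.

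Let $|\lambda|\ge3$. We may assume that $q=2$, and we write the two parts of
$P$ as $u_i+|\lambda|P_i$ with $\min P_i=0$ and $|P_1|\ge|P_2|$. Then
$\ell\ge3|P_1|-3\ge p+|P_i|-3$ for $i=1,2$. By \eqref{ls}, the $i$th part
contributes $|P_i\pm P|\ge p+2|P_i|-3$ sums, which gives (iii).
\end{proof}

Call $T$ \emph{thin} if it has the form \eqref{form} with $c^y=c^{\pm1}$ and
$|T^2|\ge p+\ell$. By Lemma \ref{cyc},
\begin{equation}\label{thin}
\text{if $\gen{T^{-1}T}$ is cyclic and $|T^2|\le3|T|-4$, then $T$ is thin.}
\end{equation}

\begin{Lemma}\label{ext}
Let $T$ be thin, with the notation \eqref{form}, and let $L=\gen c$. Let $E$
be a set of $e\ge1$ elements and $x\in E$. Put $W=ET\cup TE$ and
$$d=\max\bigl([L:L\cap L^x],\,[L:L\cap L^{x^{-1}}]\bigr)\le\infty .$$
Then one of the following holds:
\begin{itemize}
\item[(a)] $|W|\ge2p+e-2$,
\item[(b)] $E\subseteq xL\cap Lx$ and $xyL\cap Lyx\ne\emptyset$; moreover,
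either $d=1$ or $|W|\ge2p+2e-\ell/d-3$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $E$ meets two left or two right cosets of $L$, then \eqref{coset} gives (a).
Otherwise $ET\subseteq xyL$ and $TE\subseteq Lyx$. If these cosets are
disjoint, then \eqref{kemp} gives (a). So let $g$ belong to both. By symmetry
we may assume that $L_1=L\cap L^x$ has index $d\ge2$ in $L$. We have
$E\subseteq xL_1$, and $xyL\cap Lyx=gL_1$ because $L^g=L^x$.

Let $T'=\{t\in T\mid xt\notin gL_1\}$. The exponents of the elements of
$T\setminus T'$ are congruent modulo $d$. Hence $T'\neq\emptyset$ and
$|T'|\ge p-\ell/d-1$. Each $t\in T'$ normalizes $L_1$, so $Et\subseteq xtL_1$
is disjoint from $Lyx$. Thus $|W|\ge|TE|+|ET'|$, and \eqref{kemp} gives (b).
\end{proof}

\section{The left-orderable case: proof of Theorem \ref{left}}\label{s4}

A \emph{table} is a real $m\times s$ matrix, weakly increasing down each column
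and strictly increasing along each row, with positive integer weights
$n_1,\dots,n_s$ on its columns. Let $n=\sum n_j$, let $Z$ be the set of
entries, and let $m_j(z)$ be the multiplicity of $z$ in column $j$. Define
$$U=\sum_{z\in Z}\ \max_{j:\,m_j(z)>0}\bigl(m_j(z)+n_j-2\bigr),\qquad
D=m+s-1-|Z|,\qquad E=n-s .$$
Note that $D\le m-1$ and $E\le n-1$.

\begin{Lemma}\label{table}
For every table and all integers $d\le D$ and $e\le E$:
\begin{itemize}
\item[(a)] $U\ge m+e-1$ if $e\ge1$, and $U\ge n+d-1$ if $d\ge1$;
\item[(b)] when $|Z|\ge2$, we have $U\ge m+e-2+\min(d,e)$ if $e\ge1$, and
$U\ge n+d-2+\min(d,e)$ if $d\ge1$.
\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on $m+n$. The least entry occurs only in the first column,
say $\alpha+1$ times. Put $\beta=n_1-1$. There are two reductions.
\begin{itemize}
\item If $\alpha<m-1$, we may delete the first $\alpha+1$ rows and replace
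$(m,d)$ by $(m-\alpha-1,d-\alpha)$.
\item If $\beta<n-1$, we may delete the first column and replace $(n,e)$ by
$(n-\beta-1,e-\beta)$.
\end{itemize}
Each removes the least entry from $Z$. So it preserves the conditions $d\le D$,
$e\le E$ and lowers $U$ by at least $\alpha+\beta$. If $|Z|\ge2$, at least one
reduction is available. These rules are symmetric under
$(m,d,\alpha)\leftrightarrow(n,e,\beta)$, so we write the inductive steps only
for $e\ge1$.

(a) If $\beta<e$, delete the column. If $\beta\ge e$ and $\alpha<m-1$, delete
the rows. In both cases the induction hypothesis suffices. Otherwise
$U\ge\alpha+\beta\ge m-1+e$. It follows from (a) that always $U\ge\max(D,E)$.

(b) We first check both inequalities in the two cases where a reduction could
leave a single value. If $s=1$ and $r=|Z|\ge2$, then $U=m+r(n-2)$, $D=m-r$ and
$E=n-1$. So $U\ge n+D+E-2$, and $U\ge m+2E-2$ if $E\ge1$. If $s=2$, the second
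column is constant and the first has $r$ values, then $D=m-r$, $E=n-2$ and
$$U=m+D+r(n_1-1)+n_2-2\ge m+n+D-3 ,$$
which is at least $m+E+D-2$ and at least $n+2D-2$.

For the other tables there are four cases.

\emph{Case 1: $\alpha=m-1$.} Delete the column. If $\beta\ge e$, we get
$U\ge m-1+e+d$. If $\beta<e$, then (a) gives $U\ge2m+e-2\geq m+e+d-1$.

\emph{Case 2: $\alpha<m-1$ and $\beta\ge e$.} Delete the rows. Then (a) gives
$U\ge m+2e-2$.

\emph{Case 3: $\alpha<m-1$ and $\alpha<\beta<e$.} Delete the rows. The required
bound drops by at most $2\alpha+1\le\alpha+\beta$, and induction applies.

\emph{Case 4: $\beta<e$ and $\beta\le\alpha$.} Delete the column. The required
bound drops by at most $2\beta\le\alpha+\beta$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{left}]
Put $m=|A|$, $n=|B|$ and use induction on $m+n$. By \eqref{kemp} we may assume
$m,n\ge3$. Translate $A$ on the left and $B$ on the right so that
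$1\in A\cap B$; then $H=H(A,B)=\gen{A\cup B}$. A countable left-orderable group
acts faithfully on $\mathbb R$ by increasing homeomorphisms \cite{Gh}.
Restricting to a component of the complement of the common fixed set, we get
an action of $H$ on a line with no common fixed point. It need not be faithful.

Suppose that two elements of $B$ agree at a point $x$. Let $y_1<\dots<y_s$ be
the points $b(x)$, $b\in B$, and let $n_j$ count the $b\in B$ with $b(x)=y_j$.
In column $j$ list the $m$ numbers $a(y_j)$, $a\in A$, in increasing order.
Since $a(y_j)<a(y_{j+1})$ for all $a$, this is a table. We have $E\ge1$. Also
$|Z|\ge2$, since otherwise $A\cup B$ would fix $x$. If $m_j(z)>0$, then by
\eqref{kemp} at least $m_j(z)+n_j-1$ elements of $AB$ send $x$ to $z$. Hence
$$|AB|\ge U+|Z|=U+m+n-1-D-E .$$
By Lemma \ref{table}(b), this is at least $2m+n-3$ if $D\le E$, and at least
$m+2n-3$ if $D>E$. If two elements of $A$ agree at some point, then their
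inverses also agree at some point, and we conclude by symmetry.

Otherwise, by continuity, $A$ and $B$ are chains for the relation
``$g(x)<h(x)$ for all $x$'', which is invariant on both sides. We adapt an
argument of Ruzsa \cite{Ru1}; compare \cite[Lemma 3]{Main}. Assume that
$m\ge n$ and $\min A=\min B=1$, and put $A'=A\setminus\{1\}$,
$B'=B\setminus\{1\}$.

Let $m>n$. Since $1\notin A'B$, induction applies unless $L=H(A',B)$ is cyclic.
In that case $B\subseteq L$, while $A'B$ lies in a different left coset of $L$.
So $|AB|\ge n+(m+n-2)$.

Let $m=n$. An element of $(A'\cup B')\cap A'B'$ is a product of two smaller
elements of $A'\cup B'$. Thus $(A'\cup B')\setminus A'B'$ generates $H$, and so
has at least two elements. Counting also $1$, we get $|AB|\ge|A'B'|+3$.
Induction applies unless $L=H(A',B')$ is cyclic. In that case $L\ne H$, so by
symmetry we may assume $A'\cap L=\emptyset$. Then $\{1\}$, $B'$ and $A'B'$ are
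disjoint, and $|AB|\ge1+(n-1)+(2n-3)$.
\end{proof}

Corollary \ref{3k-4} follows from Theorem \ref{left} and \eqref{thin}.

\section{Doubling at most $7/4$ in groups with torsion}\label{s5}

We use Hamidoune's isoperimetric method \cite{Ha}. DeVos \cite{DV} has
classified all pairs with $|XY|<|X|+|Y|$; the statements needed here have
direct proofs, which we give.

Let $X$ be a finite subset of a group $Q$ with $\gen{X^{-1}X}$ infinite. For
finite non-empty $Y\subseteq Q$ put $\partial Y=|XY|-|Y|$. Let $\kappa$ be the
minimum of $\partial$, and call the sets attaining it \emph{fragments}. We have
$\partial(Yg)=\partial Y$ and, when $Y\cap Y'\ne\emptyset$,
\begin{equation}\label{sub}
\partial(Y\cup Y')+\partial(Y\cap Y')\le\partial Y+\partial Y' .
\end{equation}
So the union and the intersection of two intersecting fragments are fragments.
Let $V$ be a fragment of least size, translated to contain $1$. Then
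$Vv^{-1}=V$ for $v\in V$, so $V$ is a finite subgroup. The set $X$ meets
$q\ge2$ left cosets of $V$, and $\kappa=(q-1)|V|$. This gives Olson's
inequality \cite{Ol}:
\begin{equation}\label{olson}
|XY|\ge|Y|+|X|/2 .
\end{equation}

\begin{Lemma}\label{harm}
If $X,Y$ are finite non-empty subsets of a group and $H(X,Y)$ is infinite, then
$|XY|\,(1/|X|+1/|Y|)\ge3$.
\end{Lemma}

\begin{proof}
If $\gen{YY^{-1}}$ is finite, then $X$ meets two of its left cosets, so
$|XY|\ge\max(|X|,2|Y|)$. The case of finite $\gen{X^{-1}X}$ is symmetric.
Otherwise \eqref{olson} and its mirror image give $|XY|\ge\frac34(|X|+|Y|)$.
\end{proof}

\begin{Lemma}\label{74}
Let $Q$ be a group whose finite subgroups are cyclic. If $X\subseteq Q$ is
finite and non-empty and $|X^2|\le\frac74|X|$, then $H(X)$ is virtually cyclic.
\end{Lemma}

\begin{proof}
For $x,x'\in X$ the sets $xX$ and $x'X$ meet, and so do $Xx$ and $Xx'$. Hence
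$X^{-1}X=XX^{-1}$. Assume that $H(X)$ is infinite, and keep the notation above.

\emph{Step 1: some fragment contains $X$.} In this step all cardinalities,
including $\partial$ and $\kappa$, are divided by $|V|$. Put $n=|X|$. We may
assume that $X$ is not a fragment. Then
$$q-1<\partial X\le\tfrac34n\le\tfrac34q ,$$
so $q\in\{2,3\}$ and $n>\frac43(q-1)$.

We claim that the number $q'$ of right cosets of $V$ meeting $X$ is at most
$q$. For $x\in X$, the left part $X\cap xV$ has size at least $n-q+1$. By
\eqref{sub}, the right part $X'=X\cap Vx$ satisfies
$n-|X'|\le\partial X'\le\partial X$, so $|X'|\ge n/4$. If subsets of $xV$ and
$Vx'$ have sizes adding up to more than $1$, their product is $xVx'$. Thus if
$\frac54n>q$, then $X^2=XVX$, and $q'+q-1\le|X^2|<2q$. Otherwise $q=2$ and
$\frac43<n\le\frac85$. The larger left part $X\cap xV$ has size at least $n/2$,
so $X^2\supseteq xVX$ and $q'\le\frac74n<3$. The claim follows.

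By repeated use of \eqref{sub}, $\partial(VX)\le\partial X<q$. If $VX=VXV$,
then $\partial(VX)$ is an integer, and so $VX$ is a fragment. Otherwise there
is $x\in X$ such that $VxV$ consists of $d$ right cosets, of which $X$ meets
only $b<d$. Let $X$ meet $a$ of its left cosets. In $VxV$ every left coset
meets every right coset in a set of size $1/d$. Therefore
$$\frac a{b+1}\le a\Bigl(1-\frac bd\Bigr)\le|XV\setminus X|=q-n<\frac{4-q}3 .$$
If $b=q$, then $X\subseteq VxV$ and $a=q$, which violates this inequality. So
$b<q$, and the inequality forces $q=d=2$ and $a=b=1$.

Let $V_0$ be the unique subgroup of index $2$ in the cyclic group $V$. Then
$X\cap VxV\subseteq xV\cap Vx=xV_0=V_0x$. The rest of $X$ has size greater than
$5/6$ and lies in one left coset and in one right coset of $V$, so it
normalizes $V$. Thus $X$ normalizes $V_0$, and $XV_0$ consists of three cosets
of $V_0$. As $|XV_0\setminus X|<1/6$, the set $X$ contains more than half of
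each. Hence $X^2=X\cdot XV_0$ is a union of cosets of $V_0$. Its size is at most
$\frac74\cdot\frac32<3$, so at most $5/2$. Then $\partial(XV_0)\le1=\kappa$,
and $XV_0$ is a fragment.

\emph{Step 2: linear growth.} We return to ordinary cardinalities. By Step 1
some fragment $Y$ contains $Xx^{-1}$, where $x\in X$. The set $Y^{j+1}$ is the
union of $Y^j$ and the sets $Yg$, $g\in Y^j$, each of which meets $Y^j$. So all
the $Y^j$ are fragments. Their sizes are unbounded, since $\gen Y\supseteq H(X)$.

Let $F$ be a fragment and $\Omega_r=(X^{-1}X)^r$. For $x,x'\in X$ we have
$|x'F\setminus xF|\le\kappa$, so $|gF\setminus F|\le r\kappa$ for
$g\in\Omega_r$. Take $r=\lfloor|F|/(2\kappa)\rfloor$. Since
$\sum_{g\in Q}|gF\cap F|=|F|^2$, we get $|\Omega_r|\le2|F|\le4\kappa(r+1)$.
This holds for arbitrarily large $r$, so $|\Omega_j|-|\Omega_{j-1}|\le j$ for
some $j\ge1$. By the theorem of Wilkie and van den Dries \cite{WD}, a finitely
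generated group whose balls have this property is virtually cyclic.
\end{proof}

\begin{Lemma}\label{52}
Let $\emptyset\ne Y\subseteq X$ be finite subsets of a group. If $H(Y)$ is
virtually cyclic and $H(X)$ is not, then $|XY\cup YX|\ge\frac52|Y|$.
\end{Lemma}

\begin{proof}
Fix $y\in Y$. Some $x\in X$ lies outside $yH(Y)$ or outside $H(Y)y$, and then
$xY$ or $Yx$ is disjoint from $Y^2$. So we may assume $|Y^2|<\frac32|Y|$. By a
theorem of Freiman \cite{Fr}, there is then a finite subgroup $V$ with
$Y\subseteq yV=Vy$ and $Y^2=y^2V$.

If $X$ meets three left cosets of $V$, then $|XY|\ge3|Y|$. If $xyV\ne Vyx$ for
some $x\in X$, then $x\notin yV$ and $|xY\cap Yx|\le|V|/2$, whence
$$|Y^2\cup xY\cup Yx|\ge|V|+2|Y|-|V|/2\ge\tfrac52|Y| .$$
Otherwise $X\subseteq yV\cup xV$ with $xyV=Vyx$. Then $x$ normalizes $V$ and
commutes with $y$ modulo $V$. So $H(X)\le\gen{y^{-1}x}V$ is virtually cyclic,
a contradiction.
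\end{proof}

\section{Counting modulo a normal subgroup}\label{s6}

Let $R$ be a normal subgroup of a torsion-free group $G$. Let $A,B$ be finite
non-empty sets, each meeting at most $q$ cosets of $R$, and let $\mu,\nu$ be
the largest sizes of their intersections with a coset. For real $t\in[0,\mu]$,
let $A_t\subseteq G/R$ consist of the cosets which meet $A$ in at least
$\max(t,1)$ elements. Define $B_u$ similarly. Thus $A_0$ is the image of $A$,
and $\int_0^\mu|A_t|\,dt=|A|$.

By \eqref{kemp}, every coset in $A_tB_u$ contains at least $t+u-1$ elements of
$AB$. So for every monotone polygonal path $\gamma$ from $(0,0)$ to
$(\mu,\nu)$, parametrized by $\lambda=t+u$,
\begin{equation}\label{path}
|AB|+q^2\ge\int_\gamma|A_tB_u|\,d\lambda .
\end{equation}
When $A=B$, the integrand may be replaced by $|A_tA_u\cup A_uA_t|$.

\begin{Lemma}\label{two}
If $H(A_0,B_0)$ is infinite, then $|AB|\ge|A|+|B|+\min(|A|,|B|)-q^2$.
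\end{Lemma}

\begin{proof}
Put $m=|A|$ and $n=|B|$. For $0\le\sigma\le\min(m,n)$ define $t,u$ by
$\int_0^t|A_v|\,dv=\int_0^u|B_v|\,dv=\sigma$. Follow this path to the last
point $(t_0,u_0)$, with parameter $\sigma_0$, at which $H(A_t,B_u)$ is
infinite. Since $d\lambda=(1/|A_t|+1/|B_u|)\,d\sigma$, Lemma \ref{harm} shows
that this part contributes at least $3\sigma_0$ to \eqref{path}. If
$\sigma_0=\min(m,n)$, the segment to $(\mu,\nu)$ adds at least $|m-n|$, and we
are done.

Otherwise let $V$ be the finite group $H(A_t,B_u)$ just after $(t_0,u_0)$.
Then $A_{t_0}$ meets two left cosets of $V$, or $B_{u_0}$ meets two right
cosets; by symmetry assume the former. For $u>u_0$ we have
$|A_{t_0}B_u|\ge2|B_u|$. Continue to $(t_0,\nu)$ and then to $(\mu,\nu)$. The
total is at least $3\sigma_0+2(n-\sigma_0)+(m-\sigma_0)=m+2n$.
\end{proof}

\begin{Lemma}\label{one}
Suppose that the finite subgroups of $G/R$ are cyclic, that $H(A_0)$ is not
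virtually cyclic, and that $|A|>2q^3$ and $|A^2|\le\frac72|A|$. Then there is
$T\subseteq A$ with $|A\setminus T|\le2q^3$ and $H(T)\ne H(A)$.
\end{Lemma}

\begin{proof}
Let $\tau$ be the largest $t$ for which $H(A_t)$ is not virtually cyclic. Use
the path with vertices $(0,0)$, $(\tau,\tau)$, $(\tau,\mu)$, $(\mu,\mu)$. For
$t\le\tau$, Lemma \ref{74} and integrality give
$|A_t^2|\ge\frac74|A_t|+\frac14$. Lemma \ref{52} applies on the second segment.
Hence
$$|A^2|+q^2\ge\int_0^\tau\Bigl(\frac72|A_t|+\frac12\Bigr)dt
+\int_\tau^\mu\frac52|A_u|\,du+\int_\tau^\mu|A_t|\,dt=\frac72|A|+\frac\tau2 .$$
So $\tau\le2q^2$. Let $T$ be the part of $A$ in the cosets that contain more
than $\tau$ elements of $A$. Then $|A\setminus T|\le q\tau$, and the image of
$H(T)$ in $G/R$ is virtually cyclic.
\end{proof}

\section{The structure of $\gen S$ if $|S^2|<\frac72|S|-4$ and $|S|$ is large}\label{s7}

This section proves the following statement.

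\begin{Proposition}\label{prop}
There is an integer $k_0\ge4$ with the following property. Let $G=\gen S$ be
torsion-free, with $|S|=k\ge k_0$ and $|S^2|<\frac72k-4$. Suppose that
$H=\gen{S^{-1}S}$ is not cyclic. Then $H$ is normal in $G$ and contains an
infinite cyclic subgroup $Z$, normal in $G$, such that $H/Z$ is virtually
cyclic and $S$ meets at most $k_0$ cosets of $Z$.
\end{Proposition}

Suppose not, and choose a counterexample $(G_i,S_i)$ for each value $k_0=i$.
Fix a non-principal ultrafilter on the indices. Below, elements, sets,
subgroups and numbers depend on $i$, which we suppress. Assertions are meant
for almost all $i$, and limits are taken along the ultrafilter. A non-negative
quantity is thus either $O(1)$ or tends to infinity. It is also either $o(k)$
or at least a fixed positive multiple of $k$; in the latter case we write
$\gg k$.

Call a subgroup $N\le G$ \emph{rich} if one of its left or right cosets
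contains $\gg k$ elements of $S$. If a right coset does, then $S$ meets $O(1)$
left cosets by \eqref{coset}, and so a left coset does too. By symmetry, $N$ is
rich if and only if $S$ meets $O(1)$ left cosets and $O(1)$ right cosets of
$N$. In particular, an intersection of $O(1)$ rich subgroups is rich, and rich
subgroups are infinite. We shall reach a contradiction by proving:
\begin{itemize}
\item[$(*)$] $H$ is normal in $G$ and contains a rich cyclic subgroup $Z$,
normal in $G$, with $H/Z$ virtually cyclic.
\end{itemize}

We need three known theorems.
\begin{itemize}
\item[(A)] \cite[Corollary 1.7]{BGT} A finite set $A$ in a torsion-free group
with $|A^2|\le C|A|$ is covered by $O_C(1)$ cosets of a nilpotent subgroup with
$O_C(1)$ generators and class $O_C(1)$.
\item[(B)] \cite{Ru2} If $A,B\subseteq\Z^2$, $|A|=|B|=n$ and $|A+B|\le Cn$,
then $A$ lies in a generalized arithmetic progression of rank $O_C(1)$ whose
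side lengths have product $O_C(n)$.
\item[(C)] \cite{GS} If finite sets $A,B\subseteq\Z^2$ meet exactly $r$ and
$r'$ horizontal lines, then $|A+B|\ge(|A|/r+|B|/r'-1)(r+r'-1)$.
\end{itemize}

\begin{Lemma}\label{rich}
There is a rich cyclic subgroup.
\end{Lemma}

\begin{proof}
By (A) there is a rich finitely generated nilpotent subgroup $N$ whose Hirsch
length $h$ does not depend on $i$. Take $h$ minimal. If $h=1$ we are done, so
let $h\ge2$. Then there is an epimorphism $\pi:N\to\Z^2$.

Let $Y$ be a largest intersection of $S$ with a left or right coset of $N$. By
symmetry assume that the coset is a right one. The left cosets divide $S$ into
$O(1)$ parts $X$, and the sets $XY$ are disjoint. It suffices to show that
$|XY|\ge4|X|-o(k)$ for each part, since then $|S^2|\ge4k-o(k)$. We may assume
$|X|\gg k$, and we translate $X$ on the left and $Y$ on the right into $N$.

There is an epimorphism $\phi:N\to\Z$ with a fibre containing an unbounded
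number of points of $X$ or of $Y$. This is clear if $\pi$ has such a fibre.
Otherwise $|\pi X|,|\pi Y|\gg k$ and $|\pi X+\pi Y|=O(k)$. Apply (B) to subsets
of equal size $\gg k$. The longest side of the progression tends to infinity,
so the progression is covered by $o(k)$ parallel lines. One of these contains
an unbounded number of points of $\pi X$, and we let $\phi$ kill its direction.

Put $r=|\phi X|$ and $r'=|\phi Y|$. By minimality $\ker\phi$ is not rich, so
$r,r'\to\infty$. If $Y$ has an unbounded fibre, then $r=o(k)$ by \eqref{coset};
hence $X$ has an unbounded fibre, and $r'=o(k)$. The same holds if we start
from $X$.

Replace each fibre of $X$ or $Y$, say of size $f$ over $j\in\Z$, by
$\{1,\dots,f\}\times\{j\}$. By \eqref{kemp}, the sum of the two resulting
subsets of $\Z^2$ has at most $|XY|$ elements. As $|Y|\ge|X|$, (C) gives
$$|XY|\ge|X|\Bigl(\frac1r+\frac1{r'}\Bigr)(r+r'-1)-o(k)\ge4|X|-o(k).\qedhere$$
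\end{proof}

Fix a rich cyclic subgroup $K$. Let $\Gamma$ be the group of all (sequences of)
elements $g\in G$ such that, for every subgroup $N$, $N^g$ is rich if and only
if $N$ is rich.

\begin{Lemma}\label{comm}
Every element of $S$ belongs to $\Gamma$.
\end{Lemma}

\begin{proof}
Remove from $S$ its intersections of size $o(k)$ with left or right cosets of
$K$. The remaining set $S^*$ has $k-o(k)$ elements. Let $x\in S^*$ and let $N$
be rich. Then $K_1=K\cap N$ is rich, so some coset $xzK_1$ with $z\in K$
contains $\gg k$ elements of $S$. It equals $(xK_1x^{-1})xz$, so $xNx^{-1}$ is
rich. By symmetry $N^x$ is rich too. Thus $S^*\subseteq\Gamma$.

Suppose that $s\in S\setminus\Gamma$. Then $sS^*\cup S^*s$ is disjoint from
$(S^*)^2$, which has at least $2k-o(k)$ elements. Hence $|sS^*\cap S^*s|\gg k$.
So there is $T\subseteq S$ with $|T|\gg k$ and $T^s\subseteq S$. A subgroup is
rich exactly when $T$ meets $O(1)$ of its left cosets, and the same is true of
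$T^s$. It follows that $s\in\Gamma$, a contradiction.
\end{proof}

In particular $K\cap K^s\ne1$ for all $s\in S$, so $G$ commensurates $K$.
If $z$ generates $K$ and $g\in G$, then $(z^a)^g=z^b$ for some non-zero
integers $a,b$. The formula $\Delta(g)=|b/a|$ defines a homomorphism
$\Delta:G\to\mathbb Q_{>0}$. It is trivial on $K$, and is unchanged if $K$ is
replaced by a cyclic subgroup meeting $K$ non-trivially. Taking for $z^b$ a
generator of $K\cap K^g$, we see that
\begin{equation}\label{norm}
\text{if $\Delta(g)=1$, then $g$ normalizes every subgroup of $K\cap K^g$.}
\end{equation}

\begin{Lemma}\label{ruz}
Let $A,B$ be non-empty subsets of $S$, on each of which $\Delta$ is constant.
If $H(A,B)$ is not cyclic, then
$$|AB|\ge|A|+|B|+\min(|A|,|B|)-O(1).$$
Consequently, either $A$ is thin or $|A^2|\ge3|A|-O(1)$.
\end{Lemma}

\begin{proof}
Choose $O(1)$ elements $a_j\in A$ and $b_j\in B$ with
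$A\subseteq\bigcup a_jK$ and $B\subseteq\bigcup Kb_j$. Let $\widetilde H$ be
generated by $K$ and the elements $g=a_1^{-1}a_j$ and $g=b_jb_1^{-1}$. These
$g$ lie in $\Gamma$ and in $\ker\Delta$. So $R=K\cap\bigcap_gK^g$ is rich, and
is normal in $\widetilde H$ by \eqref{norm}. Being torsion-free and not cyclic,
$H(A,B)$ has infinite image in $\widetilde H/R$. Apply Lemma \ref{two} to
$a_1^{-1}A$ and $Bb_1^{-1}$. The last assertion follows from \eqref{thin}.
\end{proof}

\begin{Lemma}\label{dich}
Either $(*)$ holds, or $S$ has a thin subset $T$ with $|S\setminus T|=O(1)$.
\end{Lemma}

\begin{proof}
\emph{Case 1: $\Delta$ is constant on $S$.} Suppose that $S$ meets two right
cosets of $H$. Split $S$ into non-empty parts $B,B'$ with $HB\cap HB'=\emptyset$.
Then $SB$ and $SB'$ are disjoint, and Lemma \ref{ruz} gives
$|S^2|\ge4k-O(1)$, which is false. So $\gen{SS^{-1}}\le H$. For $s\in S$ the
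group $\gen{SS^{-1}}=sHs^{-1}$ is not cyclic either, and symmetry gives the
reverse inclusion. Hence $H=H(S)$ is normal in $G$.

Since $H$ is rich, we may replace $K$ by $K\cap H$. The proof of Lemma
\ref{ruz}, with $A=B=S$, then gives a rich cyclic normal subgroup $Z$ of $H$.
Its conjugates in $G$ are normal in $H$ and commensurable with each other.
Thus any finitely many of them generate a virtually cyclic, hence cyclic,
normal subgroup of $H$. In particular the normal closure $R$ of $Z$ in $G$ is
locally cyclic. A finite subgroup of $G/R$ is the image of a finitely generated
subgroup of $G$, which is virtually cyclic and hence cyclic. So the finite
subgroups of $G/R$ are cyclic.

If $H/R$ is virtually cyclic, it is finitely presented. As $H$ is finitely
generated, $R$ is then the normal closure in $H$ of a finite set. This set lies
in one of the cyclic normal subgroups just described. So $R$ is cyclic and
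$(*)$ holds.

Otherwise Lemma \ref{one} gives $T\subseteq S$ with $|S\setminus T|=O(1)$ and
$H(T)\ne H$. Then $S$ meets two left cosets of $H(T)$, so
$|T^2|\le|S^2|-|T|\le\frac52k+O(1)$. By Lemma \ref{ruz}, $T$ is thin.

\emph{Case 2: $\Delta$ is not constant on $S$.} Let $F_1,\dots,F_r$ be the
fibres of $\Delta$ in $S$, in increasing order of their values; here
$2\le r=O(1)$. The sets $F_j^2$ and $W_j=F_jF_{j+1}\cup F_{j+1}F_j$ are
pairwise disjoint, and $\sum|W_j|\ge k-O(1)$. By Lemma \ref{ruz}, some fibre
$T$ is thin and of unbounded size, since otherwise $|S^2|\ge4k-O(1)$.

Write $T$ as in \eqref{form}. Two of its elements lie in the same left coset of
$K$, so $\gen c\cap K\ne1$ and $\Delta(y)=1$. Thus $T$ is the only such fibre,
and $|F_j^2|\ge3|F_j|-O(1)$ for the others. Let $E$ be a fibre next to $T$, of
size $e$. No element of $E$ normalizes $\gen c$, so Lemma \ref{ext} gives
$|ET\cup TE|\ge2p+e-\ell/2-2$. Each of the other sets $W_j$ is at least as
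large as the one of its two fibres that is farther from $T$. Together they
therefore have at least $k-p-e$ elements. Since $\ell\ge p-1$,
\begin{align*}
|S^2|&\ge(p+\ell)+3(k-p)+(2p+e-\ell/2)+(k-p-e)-O(1)\\
&\ge4k-p/2-O(1).
\end{align*}
Hence $p\ge k-O(1)$.
\end{proof}

The constant $4$ in the hypothesis enters only in the last step.

\begin{proof}[Proof of Proposition \ref{prop}, concluded]
By Lemma \ref{dich}, we may assume that all but $O(1)$ elements of $S$ lie in a
coset $yL$, where $L=\gen c$ and $c^y=c^{\pm1}$, and that $T=S\cap yL$
satisfies $\gen{T^{-1}T}=L$. The set $E=S\setminus T$ is non-empty, as $H$ is
not cyclic. The set $W=ET\cup TE$ is disjoint from $y^2L\supseteq T^2$. So
$|T^2|\le\frac52k+O(1)$, and $T$ is thin by \eqref{thin}. We use the notation
of Lemma \ref{ext}; thus $k=p+e$ and $e=O(1)$. As $L$ is rich, we may take $K=L$.

In case (a) of that lemma, $|S^2|\ge4k-O(1)$. In case (b) with $d\ge3$,
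$|S^2|\ge3p+\frac23\ell-O(1)\ge\frac{11}3k-O(1)$. So (b) holds with $d\le2$.
Put $w=y^{-1}x$. Then $H=\gen{c,w}$ and $G=\gen{c,w,y}$.

If $d=1$, then $L$ is normal in $G$ and $xyL=yxL$. So $G/L$ is abelian, and
$(*)$ holds with $Z=L$.

Let $d=2$. The set $E^2$ is disjoint from $W$. Indeed, for $x',x''\in E$, the
relation $x'x''\in xyL=x'yL$ would give $x''\in yL$, and symmetrically
$x'x''\notin Lyx$. If $E^2$ were also disjoint from $T^2$, we would have
\begin{align*}
|S^2|&\ge(p+\ell)+(2p+2e-\ell/2-3)+(2e-1)\\
&\ge\tfrac72p+4e-\tfrac92\ \ge\ \tfrac72k-4 .
\end{align*}
So $E^2$ meets $y^2L$, which gives $\Delta(x)=1$. By \eqref{norm}, $x$
normalizes $L\cap L^x$. This group therefore equals $L\cap L^{x^{-1}}$, and so
it is $Z=\gen{c^2}$. Thus $Z$ is rich and normal in $G$, and $E\subseteq xZ$.

In $G/Z$ the element $c$ has order $2$ and commutes with $y$, and
$$x^2=y^2c^{\alpha},\qquad xy=c^{\beta}yxc^{\gamma}$$
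for some integers $\alpha,\beta,\gamma$. With $x=yw$ these relations become
$w^yw=c^\alpha$ and $w^y=c^\beta wc^\gamma$. The second shows that $H^y=H$.
Together they give $(wc^\gamma)^2\in\{1,c\}$. So $H/Z$ is cyclic or dihedral,
and $(*)$ holds.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{3k-2} and \ref{examples}}\label{s8}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=\gen S$ and $H=\gen{S^{-1}S}$. If $H$ is cyclic, then (i) or (ii) of
Lemma \ref{cyc} holds, and $G$ is $\Z$, $BS(1,\pm1)$ or $BS(1,\pm2)$. The first
three of these groups are short.

Otherwise Proposition \ref{prop} shows that $H$ is normal and virtually $\Z^2$,
so $H\cong BS(1,\pm1)$. The quotient $G/H$ is cyclic. If it is finite, then
also $G\cong BS(1,\pm1)$. Suppose that it is infinite. If $H\cong\Z^2$, let $N$
be the maximal cyclic subgroup of $H$ containing $Z$. If $H$ is the Klein
bottle group, let $N/H'$ be the torsion subgroup of $H/H'$. In both cases the
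series $1<N<H<G$ shows that $G$ is short.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3k-2}]
By the preceding proof we may assume that $H=\Z^2$, $N=\Z\times\{0\}$ and
$G=H\rtimes\gen y$ with $y\in S$. Conjugation by $y$ has a matrix
$M=\left(\begin{smallmatrix}\varepsilon&n\\0&\varepsilon'\end{smallmatrix}\right)$.
A change of basis reverses the sign of $n$ and, if $\varepsilon\ne\varepsilon'$,
another changes $n$ by $2$. So it suffices to prove $|n|\le1$ when
$\varepsilon=\varepsilon'$.

Write $S=yA$. Then $|S^2|=|MA+A|$, and $A-A$ generates $\Z^2$. The set $A$
meets $r$ horizontal lines, where $2\le r\le k_0$. By (C) we have
$(2k/r-1)(2r-1)\le3k-2$, so $r=2$ for large $k$. After a translation,
$A=(P\times\{0\})\cup(P'\times\{1\})$, where $(P-P)\cup(P'-P')$ generates $\Z$.

Let $\varepsilon=1$ and $n\ne0$. Then
$$|S^2|=|P+P|+|P'+P'|+|P+P'+\{0,n\}| ,$$
so the last term is at most $k\le|P+P'|+1$. Hence $P+P'$ lies in one class
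modulo $n$, and $|n|=1$.

Let $\varepsilon=-1$. Then $|S^2|=2|P-P'|+|C|$, where
$C=(P-P)\cup(n+P'-P')$. We have $|C|\ge2\max(|P|,|P'|)-1\ge k-1$. It follows
that $|P-P'|=k-1$, $|C|\le k$ and $|P|,|P'|\ge(k-1)/2$. So $P$ and $P'$ are
arithmetic progressions with the same difference, which must be $1$. Then
$|C|\ge\min(2k-2,k-1+|n|)$, and $|n|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(i) The group $\gen{c,x\mid c^2x=xc^2}$ is an HNN extension of $\Z$, so it is
torsion-free. It maps onto the non-soluble group $C_2*\Z$. Take
$S=\{1,c,\dots,c^{k-2},x\}$; for $k=4$ a related configuration occurs in
\cite{MN}. We have $c^ax=xc^b$ exactly when $a=b$ is even. Hence
$$|S^2|=(2k-3)+\bigl(2k-2-\lfloor k/2\rfloor\bigr)+1=\lceil7k/2\rceil-4 .$$

(ii) For $\Z$, $BS(1,\pm1)$ and $BS(1,\pm2)$ take $S=\{yc^a\mid0\le a<k\}$,
with $y=1$ in the first case; then $|S^2|\le3k-2$. For a short group with
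$h=3$, let $c,w,y$ generate the successive factors and take
$$S=\{y,yw\}\cdot\{c^a\mid -j\le a\le j\},\qquad |S|=4j+2 .$$
Then $S^2=\{y,yw\}^2\cdot\{c^a\mid-2j\le a\le2j\}$. The fixed set $\{y,yw\}^2$
meets three cosets of $\gen c$, so $|S^2|\le12j+O_G(1)$. For other values of
$k$, delete at most three elements with $a=\pm j$.

(iii) Let $G=\Z^2\rtimes\gen y$, where $y$ has infinite order and acts by
$M(a,b)=(-a-b,a)$. Let $A=\{(a,b)\in\Z^2\mid a,b\ge0,\ a+b\le8\}$ and $S=yA$.
Since $MA$ is a translate of $A$, we get $|S|=45$ and
$|S^2|=153<\frac72\cdot45-4$. The torsion-free group $G=\gen S$ maps onto the
alternating group of degree $4$, whereas all finite quotients of the listed
groups are supersoluble.

Finally, the amalgam $\gen{c,x\mid x^2=c^3}$ is torsion-free and maps onto the
non-soluble group $C_2*C_3$. The square of $S=\{1,c,c^2,c^3,x\}$ consists of
$1,c,\dots,c^6$ and $x,xc,xc^2,xc^3,cx,c^2x$.
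\end{proof}

\end{document}
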